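\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ba}{\mathbf a}
\newcommand{\bP}{\mathbf P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\ls}{\lesssim}
\newcommand{\mom}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
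\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\dist}{dist}

\title[Diffusive limit for a pinned chain]{Diffusive limit for the phonon
Boltzmann equation of a pinned anharmonic chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the nonlinear phonon Boltzmann equation of the one-dimensional
chain with a quartic on-site potential. Its collisions conserve phonon number
and energy but not momentum, and their total rate is infinite. We show that the
linearized operator has a spectral gap, so that the kinetic thermal
conductivity is finite and positive. Under diffusive scaling we construct
solutions which converge uniformly, at rate $\e$, to a local Rayleigh--Jeans
distribution whose two parameters solve coupled diffusion equations. The
currents converge to those given by Fourier's law. No cutoff is imposed on the
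collisions, and the limiting profile need not be close to a constant.
\end{abstract}

\maketitle

\section{Introduction and results}

This paper concerns heat conduction in the kinetic description of the chain
with Hamiltonian
\[
\sum_n\Big(\tfrac12p_n^2+\tfrac12q_n^2-\delta q_nq_{n+1}
+\tfrac\lambda4q_n^4\Big),\qquad 0<\delta<\tfrac12 .
\]
The on-site potential destroys the conservation of momentum, and the chain is a
basic example of a one-dimensional system expected to obey Fourier's law. For
weak anharmonicity it is described by a phonon Boltzmann equation. From this
equation Lefevere and Schenkel \cite{LeS} and Aoki, Lukkarinen and Spohn
\cite{ALS} predicted a finite conductivity, in agreement with molecular
dynamics. The passage to diffusion equations has remained formal, see
\cite[Section 5]{ALS}; the recent review \cite{GLM2} obtains them heuristically
under the hypothesis of a spectral gap. Here we prove both the gap and the
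nonlinear limit.

Our starting point is an observation of Esposito, Garrido, Lebowitz and Marra
\cite{EGLM}, made for a gas among fixed scatterers. When momentum is not
conserved, all conserved quantities are even in the velocity, and this cancels
the worst term in the energy estimate around a non-constant local equilibrium.
In the chain, the lattice takes over the role of the scatterers.

We now describe the model. Let $\T=\R/2\pi\Z$, and let $W(t,x,k)$ be the density
of phonons with position $x\in\T$ and wave number $k\in\T$. Their frequency and
velocity are
\[
\omega(k)=\sqrt{1-2\delta\cos k},\qquad v(k)=d\omega/dk .
\]
The kinetic equation is $\pt_tW+v\pt_xW=Q(W)$, where, up to a positive constant,
\begin{multline}\label{Q}
Q(W)(k_0)=\int_{\T^2}dk_1dk_2\,
\frac{\delta_{\rm D}(\omega_0+\omega_1-\omega_2-\omega_3)}
{\omega_0\omega_1\omega_2\omega_3}\\
\times\big[W_1W_2W_3+W_0W_2W_3-W_0W_1W_3-W_0W_1W_2\big].
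\end{multline}
Here $k_3=k_0+k_1-k_2$ and $f_i=f(k_i)$. As in \cite{ALS}, the trivial
resonances $\{k_0,k_1\}=\{k_2,k_3\}$, on which the bracket vanishes, are
discarded, and the Dirac function $\delta_{\rm D}$ is the co-area measure on the
remaining branch. This measure has infinite mass, so the gain and loss terms
diverge separately. We shall see that \eqref{Q} converges absolutely for almost
every $k_0$ when $W\in H^1=H^1(\T_k)$.

Write $\mom f=(\int f\,dk,\int\omega f\,dk)$ for the phonon number and the
energy. Then $\mom{Q(W)}=0$. The wave number is conserved only modulo $2\pi$
and gives no third law. The operator $Q$ vanishes on the Rayleigh--Jeans
distributions
\[
\mu=\frac1{\alpha+\beta\omega},\qquad
\ba=(\alpha,\beta)\in\cU:=\{\alpha+\beta\omega>0\text{ on }\T\},
\]
where $\beta$ is the inverse temperature. The linearized operator
$\cL f=-DQ(\mu)[\mu^2f]$ is symmetric in $L^2(dk)$ and annihilates
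$\cN=\operatorname{span}\{1,\omega\}$. The first result provides the transport
coefficients.

\begin{theorem}\label{th1}
Let $0<\delta<\frac12$ and $\ba\in\cU$. There is $c>0$, locally uniform in
$\ba$, such that
\[
\int f\cL f\,dk\ge c\,\dist_{L^2}(f,\cN)^2\qquad(f\in H^1).
\]
For $i=0,1$ the equation $\cL\varphi^{(i)}=v\omega^i\mu^2$ has a unique odd
solution in $H^1$. The matrix
\[
\Lambda_{il}(\ba)=\int v\omega^i\mu^2\varphi^{(l)}\,dk,\qquad i,l\in\{0,1\},
\]
is symmetric, positive definite and smooth in $\ba$.
\end{theorem}

The matrix $\Lambda$ is homogeneous of degree zero. For $\ba=(0,1/T)$ the
number $\Lambda_{11}(0,1)/T^2$ is, up to normalization, the conductivity of
\cite[(3.22)]{ALS}, which is therefore finite and positive for every
$\delta\in(0,\frac12)$.

On the diffusive scale the kinetic equation becomes
\begin{equation}\label{main}
\pt_tW^\e+\e^{-1}v\pt_xW^\e=\e^{-2}Q(W^\e).
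\end{equation}
Its limit will be the system
\begin{equation}\label{diff}
\pt_t\mom\mu+\pt_x\big(\Lambda(\ba)\pt_x\ba\big)=0 .
\end{equation}
We have $\pt_t\mom\mu=-\chi\pt_t\ba$, where
$\chi_{il}=\int\omega^{i+l}\mu^2dk$ is positive definite. Thus \eqref{diff} is
parabolic, and every smooth datum with values in $\cU$ gives a smooth solution
on some time interval \cite{Am}. Our main theorem holds on any compact
subinterval of its lifespan.

\begin{theorem}\label{th2}
Let $0<\delta<\frac12$ and $t_*>0$. Let $\ba\in C^\infty([0,t_*]\times\T;\cU)$
solve \eqref{diff}, and let $g\in C^\infty(\T_x;H^1)$. There are positive
constants $\e_0,C,c,\eta$ such that, for $0<\e<\e_0$, equation \eqref{main} with
\[
W^\e(0)=\mu(0)+\e g
\]
has a continuous, strictly positive solution on $[0,t_*]$. For all $(t,x)$ it
satisfies
\begin{align}
\|W^\e(t,x)-\mu(t,x)\|_{H^1}&\le C\e,\label{conv}\\
\big|\e^{-1}\mom{vW^\e}-\Lambda(\ba)\pt_x\ba\big|
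&\le C\big(\e+e^{-ct/\e^2}\big).\label{fourier}
\end{align}
It belongs to the space $\cX$ defined in \eqref{spaces}, and it is the only
solution in $\cX$ with this datum such that
$\sup_{t,x}\|W^\e-\mu\|_{H^1}\le\eta$.
\end{theorem}

Solutions are understood in the sense of distributions. Estimate
\eqref{fourier} is Fourier's law, together with its companion for the phonon
current. No smallness of $\ba$ or of its derivatives is required, and $g=0$ is
allowed.

The closest rigorous result we know is that of Bricmont and Kupiainen
\cite{BK}. They derive a nonlinear heat equation from a phonon Boltzmann
equation on a multidimensional lattice, for small perturbations of a global
equilibrium. In one dimension the rigorous theory has concentrated on the
unpinned FPU-$\beta$ chain, where transport is anomalous. Its linearized
equation is treated in \cite{LS,MM}, and nonlinear stability of equilibria in
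\cite{GLM1,MX}. For the pinned chain, the collision constraints are solved
explicitly in \cite{Luk} and the dynamics is studied numerically in \cite{MLL}.
We know of no earlier hydrodynamic limit for it, even at the linear level.

\section{Strategy of the proof}

We write $W^\e$ as a truncated Hilbert expansion, with initial layers, plus a
remainder, following the general scheme of \cite{Caf,DEL,EGLM}. Because $\mu$
depends on $x$, the energy estimate for the normalized remainder $F$ contains
\[
\e^{-1}\int F^2\,v\,\pt_x\log\mu .
\]
The part which is quadratic in the conserved component of $F$ cannot be
absorbed by the dissipation. It vanishes by parity, exactly as in \cite{EGLM}.
The other parts are controlled by the spectral gap and Gronwall's lemma, which
needs no smallness of the profile.

The $L^2$--$L^\infty$ method of \cite{EGLM} is not available, since there is no
finite collision frequency. The collision measure has a logarithmic divergence
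when two phonons of equal velocity exchange a small wave number. It has a power
divergence at the two inflection points of $\omega$, where all four wave numbers
merge. To control the cubic nonlinearity we therefore propagate one derivative
in $k$. This takes three steps, which are the new part of the argument.

First, we replace $k$ by an elliptic variable $u$. In this variable the pairing
of phonons of equal velocity is the isometry $u\mapsto-u$, and the resonant
manifold is a torus with measure comparable to $dy\,dz/|\sin y\sin z|$.
Second, we show that the dissipation controls a logarithmic derivative, and that
$H^1$ functions are multipliers for it. This rests on a cancellation between two
divergent integrals, in the spirit of the cancellation lemma of \cite{ADVW}.
Third, we prove a G{\aa}rding inequality in $H^1(du)$. Near the inflection points
the commutator with $\pt_u$ is as strong as the dissipation. A change of unknown
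on the resonant manifold shows that their sum is still coercive.

\begin{remark}
We take the kinetic equation as given. Its derivation from the Hamiltonian chain
is not addressed, and the conservation of phonon number is a feature of the
kinetic description. The constants in Theorem \ref{th2} depend on $t_*$, and we
do not claim that \eqref{diff} has global smooth solutions.
\end{remark}

\section{The expansion}\label{sec:exp}

We use two Hilbert spaces $V\subset H^1$ and $V^\dagger\subset L^2$ of functions
of $k$, defined in Section \ref{sec:setup}. We also use Propositions
\ref{p:tri} and \ref{p:inv} and Lemma \ref{l:layer}, whose proofs do not depend
on the present section. They give the continuity of the symmetric trilinear form
$Q(\cdot,\cdot,\cdot)$ associated with $Q$, the inversion of $\cL$, and the decay
of the initial layers.

\begin{proposition}\label{p:exp}
Under the hypotheses of Theorem \ref{th2}, for every $N\ge1$ there is
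$W^{\rm a}=\mu+\e Z$, with $Z(0)=g$, such that uniformly in $\e\le1$:
\begin{enumerate}
\item[(i)] $Z$ is bounded in $L^\infty_tH^3_xH^1\cap L^2_tH^3_xV$;
\item[(ii)] $R:=\pt_tW^{\rm a}+\e^{-1}v\pt_xW^{\rm a}-\e^{-2}Q(W^{\rm a})$ is
$O(\e^{N-1})$ in $L^2_tH^2_xV^\dagger$;
\item[(iii)] $|\mom{vZ}-\Lambda\pt_x\ba|\le C(\e+e^{-ct/\e^2})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\tau=t/\e^2$, $W^{(0)}=\mu$, $W^{(-1)}=B^{(0)}=0$, and look for
\[
W^{\rm a}=\mu+\sum_{n=1}^N\e^n\big(W^{(n)}(t,x,k)+B^{(n)}(\tau,x,k)\big),
\qquad W^{(n)}\in C^\infty([0,t_*]\times\T;V).
\]
Below, $\sum'$ runs over $n_1+n_2+n_3=n$ with $0\le n_1,n_2,n_3<n$.

\emph{Bulk terms.} The terms of order $\e^{n-2}$ in \eqref{main} cancel if
\begin{equation}\label{En}
\cL(\mu^{-2}W^{(n)})={\sum}'Q(W^{(n_1)},W^{(n_2)},W^{(n_3)})
-v\pt_xW^{(n-1)}-\pt_tW^{(n-2)}=:T^{(n)} .
\end{equation}
By Proposition \ref{p:inv}, this is solvable exactly when
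\begin{equation}\label{Sn}
\pt_t\mom{W^{(n-2)}}+\pt_x\mom{vW^{(n-1)}}=0 .
\end{equation}
The solutions are
\[
W^{(n)}=W^{(n)}_\perp-\mu^2(\alpha^{(n)}+\beta^{(n)}\omega),\qquad
\mom{W^{(n)}_\perp}=0,
\]
with $\ba^{(n)}=(\alpha^{(n)},\beta^{(n)})$ free. In particular
$\mom{W^{(n)}}=-\chi\ba^{(n)}$. By the symmetry of $\cL$, the current does not
depend on $\ba^{(n)}$:
\begin{equation}\label{flux}
\int v\omega^iW^{(n)}dk=\int\varphi^{(i)}T^{(n)}dk .
\end{equation}

Condition \eqref{Sn} holds for $n=1$ because $v\mu$ is odd. Since
$T^{(1)}=v\mu^2(\pt_x\alpha+\omega\pt_x\beta)$, we obtain
\begin{equation}\label{J1}
\mom{vW^{(1)}}=\Lambda\pt_x\ba .
\end{equation}
Thus \eqref{Sn} for $n=2$ is precisely \eqref{diff}.

Next we write \eqref{Sn} at order $n+2$, using \eqref{flux} at order $n+1$. In
$T^{(n+1)}$, derivatives of $\ba^{(n)}$ occur only in the term
$v\mu^2(\pt_x\alpha^{(n)}+\omega\pt_x\beta^{(n)})$. The dependence on
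$\ba^{(n)}$ is affine, except for a quadratic term in
$3Q(\mu,W^{(1)},W^{(1)})$ when $n=1$. That term is even in $k$ and does not
contribute to \eqref{flux}. We get
\begin{equation}\label{an}
\pt_t(\chi\ba^{(n)})=\pt_x\big(\Lambda\pt_x\ba^{(n)}+E^{(n)}\ba^{(n)}\big)+s^{(n)},
\end{equation}
where the matrix $E^{(n)}$ and the vector $s^{(n)}$ are smooth and determined by
$W^{(0)},\dots,W^{(n-1)}$. This is a linear symmetric parabolic system. It has a
smooth solution on $[0,t_*]$ for every smooth datum.

\emph{Layer terms.} Let
$\widehat W^{(n)}(\tau)=\sum_{2l\le n}\tau^l\pt_t^lW^{(n-2l)}(0)/l!$ and
$Y^{(n)}=\widehat W^{(n)}+B^{(n)}$. With $\cL$ and $\mu$ frozen at $t=0$, we
require
\begin{equation}\label{Bn}
\pt_\tau B^{(n)}+\cL(\mu^{-2}B^{(n)})=S^{(n)},\qquad
B^{(n)}(0)=g^{(n)}-W^{(n)}(0).
\end{equation}
Here $g^{(1)}=g$, $g^{(n)}=0$ for $n>1$, and
\[
S^{(n)}=-v\pt_xB^{(n-1)}+{\sum}'\Big[Q(Y^{(n_1)},Y^{(n_2)},Y^{(n_3)})
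-Q(\widehat W^{(n_1)},\widehat W^{(n_2)},\widehat W^{(n_3)})\Big].
\]
We say that a layer $B$, respectively a source $S$, \emph{decays} if for some
$c>0$ and every $l\ge1$
\[
e^{c\tau}B\in L^\infty_\tau H^l_xH^1\cap L^2_\tau H^l_xV,
\qquad\text{respectively}\qquad e^{c\tau}S\in L^2_\tau H^l_xV^\dagger .
\]
The source $S^{(n)}$ involves only terms of order less than $n$. After
expansion, each summand contains a layer, while the $\widehat W^{(n_i)}$ are
polynomials in $\tau$. By \eqref{tri1}, $S^{(n)}$ decays if the previous layers
do. By Lemma \ref{l:layer}, $B^{(n)}$ then decays provided that
\begin{equation}\label{match}
\chi\ba^{(n)}(0)=-\mom{g^{(n)}}-\int_0^\infty\mom{S^{(n)}}\,d\tau .
\end{equation}
The induction is now determined. At step $n$ we find $W^{(n)}_\perp$ from
\eqref{En}, then $\ba^{(n)}$ from \eqref{an} and \eqref{match}, and finally
$B^{(n)}$ from \eqref{Bn}.

\emph{The residual.} The residual of the bulk sum consists of finitely many
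smooth terms with factors $\e^{n-2}$, $n>N$. In the rest of $R$ we substitute
Taylor's formula
\[
\sum_{n\le N}\e^nW^{(n)}(\e^2\tau)=\sum_{n\le N}\e^n\widehat W^{(n)}(\tau)
+O\big(\e^{N+1}(1+\tau)^{N+1}\big)\quad\text{in }H^2_xV .
\]
All terms of order up to $\e^{N-2}$ cancel by \eqref{Bn}. Each remaining term
contains a decaying layer, which absorbs the powers of $\tau$. So \eqref{tri1}
gives (ii). Property (i) is clear, and (iii) follows from \eqref{J1}.
\end{proof}

\section{Proofs}

\subsection{General setup}\label{sec:setup}

We write $\ls$ and $\asymp$ for inequalities up to constants independent of
$\e$. We begin with the geometry of the collisions.

\begin{lemma}\label{l:geom}
There are an analytic diffeomorphism $k=k(u)$ of $\T$, with $j:=dk/du$ a
positive multiple of $\omega$, and analytic functions $\sigma$ and $w>0$ of
$(y,z)\in\T^2$ with the following properties.
\begin{enumerate}
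\item[(a)] The nontrivial branch of resonances is covered twice by
\[
u_0=\sigma+y+z,\quad u_1=\sigma-y-z,\quad u_2=-\sigma+y-z,\quad u_3=-\sigma-y+z .
\]
The measure in \eqref{Q}, multiplied by $dk_0$, is the image of
$2w\,dy\,dz/|\sin y\sin z|$.
\item[(b)] $\sigma=b\sin y\sin z$, with $b$ analytic and nowhere zero. There is
$\theta<1$ such that, in the variables $p=y+z$, $q=y-z$,
\[
|\sigma_p|,|\sigma_q|\le\theta/2,\qquad |\sigma_p|\asymp|\sin p|,\qquad
|\sigma_q|\asymp|\sin q| .
\]
In particular $|\sigma_y|,|\sigma_z|\le\theta$.
\item[(c)] The map $z\mapsto-z$ exchanges $(u_0,u_1)$ with $(u_2,u_3)$. The map
$y\leftrightarrow z$ exchanges $u_2$ with $u_3$. The map $(y,z)\mapsto(-y,-z)$
exchanges $(u_0,u_2)$ with $(u_1,u_3)$. The shift by $(\pi,\pi)$ fixes every
$u_i$. All four maps preserve $w$.
\item[(d)] The velocity $v$ is even in $u$, and $dv/du\ne0$ on $(0,\pi)$. The
reflection $k\mapsto-k$ is $u\mapsto\pi-u$.
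\end{enumerate}
\end{lemma}

\begin{proof}
We use the Jacobi functions \cite[Chapter 22]{DLMF} with parameter
$m=4\delta/(1+2\delta)$ and quarter period $K$. Put
\[
\varsigma=\sqrt{1-m},\qquad \tn=\sn/\cn,\qquad \xi=\sn\cn/\dn .
\]
For $k=\pi+2\am U$, with $U\in\R/2K\Z$, we have
$\omega=\sqrt{1+2\delta}\dn U$ and $dk=2\dn U\,dU$, and $v$ is a negative
multiple of $\xi(U)$. The function $\xi$ is odd and $2K$-periodic, and
\[
\xi(K-U)=\xi(U),\qquad \xi'=(1-2\sn^2+m\sn^4)/\dn^2 .
\]
Hence the zeros of $\xi'$ are $\pm K/2$, they are simple, and
$\max|\xi|=1/(1+\varsigma)$.

Every pair $(U_0,U_1)$ is uniquely of the form $(s+p,s-p)$, with $s\in[0,K)$
and $p\in\R/2K\Z$. Let $\gamma(s,p)=\arctan(\tn s\dn p)\in[0,\pi/2)$. The
addition formula for $\dn$ gives
\begin{gather}
\dn(s-p)-\dn(s+p)=\frac{2m\sn s\cn s\sn p\cn p}{1-m\sn^2s\sn^2p},\label{dndiff}\\
\dn(s+p)+\dn(s-p)=\frac{2\dn s\dn p}{\cn^2s+\sn^2s\dn^2p}
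=\frac{\sin2\gamma}{\xi(s)},\notag
\end{gather}
the last equality for $s\neq0$. Also $\am(s+p)+\am(s-p)=2\gamma$, since the two
sides agree at $p=0$ and have the same $p$-derivative by \eqref{dndiff}.

Write similarly $(U_2,U_3)=(\bar s+q,\bar s-q)$. Conservation of wave number
means $\gamma(s,p)=\gamma(\bar s,q)$. If $s=0$, then $\bar s=0$, and conservation
of energy gives $\dn p=\dn q$. This means $q=\pm p$, a trivial resonance. If
$s\ne0$, conservation of energy means $\xi(s)=\xi(\bar s)$. The choice
$\bar s=s$ again gives $\dn p=\dn q$. The only other choice is $\bar s=K-s$.
Since $\tn(K-s)=1/(\varsigma\tn s)$, the nontrivial branch is
\begin{equation}\label{branch}
\bar s=K-s,\qquad \varsigma\tn^2s=\dn q/\dn p .
\end{equation}
This defines an analytic function $s(p,q)$ with values in a compact subset of
$(0,K)$. The difference $s-K/2$ is even in $p$ and in $q$, changes sign when they
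are exchanged, and is a nonvanishing analytic multiple of $\dn q-\dn p$.
Logarithmic differentiation of \eqref{branch} gives
\[
s_p=\tfrac m2\xi(s)\xi(p),\qquad s_q=-\tfrac m2\xi(s)\xi(q).
\]

Next, $dk_i/\omega_i$ is a constant multiple of $dU_i$, and
$\pt_s\gamma=\sin2\gamma/(2\xi(s))$. On \eqref{branch}, the Jacobian of the two
constraints
\[
\gamma(s,p)-\gamma(\bar s,q),\qquad
\frac{\sin2\gamma(s,p)}{\xi(s)}-\frac{\sin2\gamma(\bar s,q)}{\xi(\bar s)}
\]
with respect to $(s,\bar s)$ therefore has modulus
$\sin^2(2\gamma)\,|\xi'(s)|/\xi(s)^3$. The collision measure is thus a positive
analytic multiple of $dp\,dq/|s-K/2|$.

Finally set $u=\pi(U-K/2)/K$ and $\sigma=\pi(s-K/2)/K$, multiply $p,q$ by
$\pi/K$, and write $p=y+z$, $q=y-z$. By \eqref{dndiff}, $\dn q-\dn p$ becomes a
positive analytic multiple of $\sin y\sin z$. All the assertions follow, with
$\theta=m/(1+\varsigma)^2=(1-\varsigma)/(1+\varsigma)$.
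\end{proof}

From now on functions of $k$ are regarded as functions of $u$. A prime denotes
$\pt_u$, and $\|\cdot\|$ and $\ip\cdot\cdot$ refer to $L^2(du)$. Integrals of
functions of $(y,z)$ are taken over $\T^2$ with respect to $dy\,dz$, unless
otherwise indicated. Set
\begin{gather*}
r=|\sin y|+|\sin z|,\qquad \rho(u)=|\sin u|,\\
\Phi_\pm[h]=(h_0-h_2)\pm(h_1-h_3),\qquad \Phi=\Phi_+ .
\end{gather*}
For each $z$, the map $y\mapsto u_i$ is a diffeomorphism of $\T$ with derivative
of modulus $\asymp1$. Hence $\int h_i^2\asymp\|h\|^2$. Moreover $\rho(u_i)\ls r$,
and integration in $z$ at fixed $u_i$ gives
\begin{equation}\label{logw}
\int\frac{h_i^2}r\ls\int_\T h^2\log\frac2\rho\,du .
\end{equation}
The distances from $u_0$ to $u_2$ and from $u_1$ to $u_3$ are $\ls|\sin z|$, and
the distance from $u_0$ to $u_1$ is $\ls r$. Thus, for $f\in H^1$,
\begin{equation}\label{holder}
|f_0-f_2|+|f_1-f_3|\ls|\sin z|^{1/2}\|f'\|,\qquad |f_0-f_1|\ls r^{1/2}\|f'\| .
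\end{equation}

For a function $\Pi(y,z)$ invariant under the symmetries (c), define
\begin{equation}\label{M}
\ip{\cM_\Pi f}h=\int\Pi\,\Phi[f]\,\Phi[h]\,\frac w{r|\sin z|} .
\end{equation}
Let $\mathsf e_1,\dots,\mathsf e_4$ be the elementary symmetric polynomials in
$W_0,\dots,W_3$. The product of the three values other than $W_i$ equals
$\mathsf e_3-\mathsf e_2W_i+\mathsf e_1W_i^2-W_i^3$. So the bracket in \eqref{Q}
is $-\Phi[W^3]+\mathsf e_1\Phi[W^2]-\mathsf e_2\Phi[W]$. We have
\[
\frac1{|\sin y\sin z|}=\frac1{r|\sin z|}+\frac1{r|\sin y|},
\]
and the two terms contribute equally, by the symmetry $y\leftrightarrow z$. By
\eqref{holder}, the bracket is integrable for the collision measure when
$W\in H^1$. Symmetrizing with (c), we obtain
\begin{equation}\label{QM}
jQ(W)=-\cM_1(W^3)+\cM_{\mathsf e_1}(W^2)-\cM_{\mathsf e_2}(W),\qquad
j\cL=\cM:=\cM_{\mu_0\mu_1\mu_2\mu_3}.
\end{equation}

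We measure dissipation by
\[
D_\pm(h)=\int\frac{\Phi_\pm[h]^2}{r|\sin z|},\qquad \|h\|_\pm^2=\|h\|^2+D_\pm(h).
\]
The sign $+$ is adapted to a function and the sign $-$ to its derivative. Let
$V_\pm$ be the closure of $C^\infty(\T)$ in the Hilbert space
$\{h\in L^2:\|h\|_\pm<\infty\}$. Let $V_\pm^*$ be its dual for the pairing
$\ip\cdot\cdot$, with norm $\|\cdot\|_{\pm*}$. By \eqref{holder},
$D_\pm(h)\ls\|h'\|^2$, so $H^1\subset V_\pm$. Finally put
\begin{align*}
V&=\{f\in H^1:f'\in V_-\},&\|f\|_V^2&=\|f\|^2+\|f'\|_-^2,\\
V^\dagger&=\{S\in L^2:S'\in V_-^*\},&\|S\|_\dagger^2&=\|S\|^2+\|S'\|_{-*}^2 .
\end{align*}
Since $1\in V_+$ and $V_-^*\subset H^{-1}$, we have
$\|S\|_\dagger\asymp\|S\|_{+*}+\|S'\|_{-*}$. Smooth functions are dense in $V$,
so it suffices to prove the estimates below for smooth functions.

\begin{lemma}\label{l:log}
For either sign,
\begin{equation}\label{logest}
\int_\T h^2\rho^{-1/4}du+\int\frac{h_i^2}r
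+\int\frac{(h_0-h_2)^2+(h_1-h_3)^2}{|\sin z|}\ls\|h\|_\pm^2 .
\end{equation}
The embedding $V_\pm\subset L^2$ is compact, and
\begin{equation}\label{mult}
\|fh\|_\pm\ls\|f\|_{H^1}\|h\|_\pm .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the weight.} We work near $u=0$; the argument near $\pi$ is the
same after the shift $y\mapsto y+\pi$. Fix a small $u\ne0$, let
$\ell=|u|^{1/4}$, and parametrize the curve $u_2=q-\sigma=u$ by
$p\in[\ell,2\ell]$. By Lemma \ref{l:geom}(b), on this arc $|q|\ls\ell^2$, so
$r|\sin z|\ls\ell^2$. Along the arc, $d\sigma/dp=\sigma_p/(1-\sigma_q)$ has
modulus $\asymp\ell$. Hence $u_0$ and $u_1$ move with speed $\asymp1$, and
$u_3=-u-2\sigma$ moves monotonically with speed $\asymp\ell$. Therefore
\[
h(u)^2\ls\frac1\ell\int_\ell^{2\ell}\big(\Phi_\pm[h]^2+h_0^2+h_1^2+h_3^2\big)dp
\ls\ell\int_\ell^{2\ell}\frac{\Phi_\pm[h]^2}{r|\sin z|}\,dp+\ell^{-2}\|h\|^2 .
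\]
Multiply by $\ell^{-1}$ and integrate in $u$. Since $du\,dp\asymp dy\,dz$ and
$|u|^{-3/4}$ is integrable, this bounds the first term of \eqref{logest}. The
second is then bounded by \eqref{logw}.

\emph{Step 2: the cancellation.} By the shift in (c) we may restrict to
$|z|\le\pi/2$. Fix a small $c_0>0$. Where $|z|\ge c_0|\sin y|$ we have
$1/|\sin z|\ls1/r$, and Step 1 applies. For $\lambda>0$ let
$\Omega=\{\lambda<|z|<c_0|\sin y|\}$. The symmetries (c) give
\begin{equation}\label{cross}
\int_\Omega\frac{\Phi_\pm[h]^2}{|z|}
=\int_\Omega\frac{(h_0-h_2)^2+(h_1-h_3)^2}{|z|}
\pm4\int_\Omega\frac{h_0(h_1-h_3)}{|z|}.
\end{equation}
The left side is $\ls D_\pm(h)$. We must bound the last integral uniformly in
$\lambda$.

Use $(u,z)$ as variables, with $u=u_0$. Then $dy=(1+O(|z|))du$,
$u_1=2\sigma-u$ and $u_3=2z-u$. Up to $O(\|h\|^2)$, the integral is
$\int_\T h(u)\Theta(u)du$, where
\[
\Theta(u)=\int_{\Omega_u}\big(h(2\sigma-u)-h(2z-u)\big)\frac{dz}{|z|}
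\]
and $\Omega_u$ is the slice of $\Omega$ at $u$. Write $\rho=\rho(u)$. Since
$|y-u|\le2|z|$, for small $c_0$ we have
\[
\{\lambda<|z|<c_0\rho/2\}\subset\Omega_u\subset\{\lambda<|z|<2c_0\rho\}.
\]
For $|z|\le2c_0\rho$ we can write $\sigma=z\tilde b(z)$, with
$|\tilde b|\asymp\rho$ and $|d\tilde b/dz|\ls1$. So $z\mapsto\sigma$ is monotone
there, and $dz/|z|=(|\sigma|^{-1}+O(\rho^{-2}))\,|d\sigma|$ with
$|\sigma|\ls\rho^2$. If $h^*$ is the Hardy--Littlewood maximal function of $h$,
it follows that
\[
\Theta(u)=\int\big(\mathbf 1_{\sigma(\Omega_u)}(s)-\mathbf 1_{\Omega_u}(s)\big)
h(2s-u)\frac{ds}{|s|}+O(h^*(-u)).
\]
Both sets contain $\{C\lambda<|s|<c\rho^2\}$ and are contained in
$\{c\lambda\rho<|s|<C\rho\}$. Their symmetric difference is thus covered by
$O(\log(2/\rho))$ dyadic shells, whatever the value of $\lambda$. Each shell
contributes $O(h^*(-u))$. By the maximal inequality and Step 1,
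\[
\Big|\int_\T h\Theta\,du\Big|\ls\|h\log(2/\rho)\|\,\|h\|\ls\|h\|_\pm^2 .
\]
Letting $\lambda\to0$ in \eqref{cross} proves \eqref{logest}.

\emph{Step 3: consequences.} The map $(y,z)\mapsto(u_0,u_2)$ has Jacobian of
modulus $2(1+\sigma_z)$, so it is a covering of $\T^2$. Also
$\dist(u_0,u_2)\asymp|\sin z|$. Hence the last integral in \eqref{logest}
controls $\sum_n\log(1+|n|)\,|\hat h(n)|^2$, which gives compactness. Finally,
\[
\Phi_\pm[fh]=f_0\Phi_\pm[h]\pm(f_1-f_0)(h_1-h_3)+(f_0-f_2)h_2\pm(f_1-f_3)h_3 .
\]
Together with \eqref{holder} and \eqref{logest}, this gives \eqref{mult}.
\end{proof}

We need to know that there are no further collisional invariants, as expected in
\cite{ALS}. For multidimensional lattices and for the FPU chain this is proved in
\cite{Sp} and \cite{LS}. We include a short argument for our case.

\begin{lemma}\label{l:gap}
If $h\in L^2$ and $\Phi[h]=0$ almost everywhere, then $h\in\cN$. Moreover,
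$D_+(h)\ge c\,\dist_{L^2}(h,\cN)^2$ on $V_+$.
\end{lemma}

\begin{proof}
Use $(u_0,q)$ as coordinates. At fixed $u_0$ and for $q$ near $\pi/2$, the
derivative $\dot\sigma=\sigma_q/(1+\sigma_p)$ satisfies $0<|\dot\sigma|<1$. So
$u_1=2\sigma-u_0$, $u_2=q-\sigma$ and $u_3=-q-\sigma$ have nonzero
$q$-derivatives. Integrate $h_0=h_2+h_3-h_1$ against a bump function in $q$ and
change variables in each term. This expresses $h$ as an integral operator with
smooth kernel applied to $h$. Hence $h$ is smooth.

Let $G=dh/dk$ and $(\iota_0,\iota_1,\iota_2,\iota_3)=(1,1,-1,-1)$. The four
differentials $dk_i$ span a plane and satisfy
\[
\sum\iota_i\,dk_i=\sum\iota_iv_i\,dk_i=\sum\iota_iG_i\,dk_i=0 .
\]
If the $v_i$ are not all equal, the third relation is a combination of the first
two. The four points $(v_i,G_i)$ are then collinear.

Fix $y\in(0,\pi)$ and let $z\to0$, $z\ne0$. By (d), the $v_i$ are the values of
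$v$ at
\[
y+z+\sigma,\qquad y+z-\sigma,\qquad y-z-\sigma,\qquad y-z+\sigma .
\]
They are distinct because $0<|\sigma|\le\theta|z|$. The slope
$(G_0-G_2)/(v_0-v_2)$ of the line stays bounded, so $G_0-G_1\to0$. That is,
$G(y)=G(-y)$. Thus $G$ is a function of $v$, smooth in the interior of the range
of $v$. Its second divided difference at $v_0,v_1,v_2$ vanishes, so its second
derivative at $v(y)$ is zero. Therefore $G=c_1+c_2v$. Periodicity of $h$ forces
$c_1=0$, and $h\in\cN$.

If the inequality failed, there would be unit vectors $h^{(n)}\perp\cN$ with
$D_+(h^{(n)})\to0$. By Lemma \ref{l:log}, a subsequence would converge in $L^2$
to a unit vector $h\perp\cN$ with $\Phi[h]=0$. This is impossible.
\end{proof}

The next lemma is the main estimate on the collision operator.

\begin{lemma}\label{l:gar}
For $\Pi$ as in \eqref{M},
\begin{equation}\label{upper}
\|(\cM_\Pi f)'\|_{-*}\ls\|\Pi\|_\infty\|f\|_V
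+\Big(\int\frac{\Pi_y^2}r\Big)^{1/2}\|f'\| .
\end{equation}
If $\Pi$ is $C^1$ and strictly positive, then
\begin{equation}\label{garding}
\ip{(\cM_\Pi f)'}{f'}\ge c\|f'\|_-^2-C\|f'\|^2,
\end{equation}
with constants depending on $\min\Pi$ and $\|\Pi\|_{C^1}$.
\end{lemma}

\begin{proof}
Write $\Phi=\Phi[f]$, and $[\psi]=\sum_i|\psi_i|$ for a function $\psi$ of $u$.
Introduce
\[
\Psi=\frac\Phi r,\qquad I=\int\frac{r\,\Psi_y^2}{|\sin z|},\qquad
\Xi[\psi]=\sum_i\frac{\iota_i\psi_i}{\pt_yu_i}.
\]
Since $\sigma_y$ and $\sigma_{yy}$ are $O(|\sin z|)$, we have
\begin{equation}\label{ident}
\begin{gathered}
\Phi_y=\Phi_-[f']+O(|\sin z|)[f'],\qquad
\Xi[\psi]=\Phi_-[\psi]+O(|\sin z|)[\psi],\\
\Phi[\psi']=\pt_y\Xi[\psi]+O(|\sin z|)[\psi].
\end{gathered}
\end{equation}
In particular $\int\Xi[\psi]^2/(r|\sin z|)\ls\|\psi\|_-^2$.

\emph{Step 1: equivalence of norms.} We claim that
\begin{equation}\label{equiv}
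\int\frac{\Psi^2}{r|\sin z|}\ls I,\qquad I+\|f'\|^2\asymp\|f'\|_-^2 .
\end{equation}
The function $\Psi$ is symmetric in $(y,z)$ and vanishes for $y\in\pi\Z$. The
Cauchy--Schwarz inequality, the symmetry and Hardy's inequality in $y$ give
\[
\int\frac{\Psi^2}{r|\sin z|}\le\int\frac{\Psi^2}{|\sin y\sin z|}
\le\int\frac{\Psi^2}{\sin^2y}\ls\int\Psi_y^2\le I .
\]
As $\Phi_y=r\Psi_y+r_y\Psi$, it follows from \eqref{ident} that
$D_-(f')\ls I+\|f'\|^2$. For the converse we use the weighted Hardy inequality
\[
\int_0^{\pi/2}\frac{\Phi^2}{(y+\zeta)^3}\,dy
\le\int_0^{\pi/2}\frac{\Phi_y^2}{y+\zeta}\,dy,\qquad\zeta=|\sin z|,
\]
which follows from $\Phi|_{y=0}=0$ by one integration by parts. The same holds on
the other three quarters of the circle. Hence
\[
I\ls\int\frac{\Phi_y^2}{r|\sin z|}+\int\frac{\Phi^2}{r^3|\sin z|}
\ls\int\frac{\Phi_y^2}{r|\sin z|}\ls\|f'\|_-^2 .
\]

\emph{Step 2: the upper bound.} Insert the last identity of \eqref{ident} into
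$\ip{(\cM_\Pi f)'}\psi=-\ip{\cM_\Pi f}{\psi'}$. For $z\notin\pi\Z$, integrate by
parts in $y$ over the whole circle. This gives
\begin{equation}\label{ibp}
\ip{(\cM_\Pi f)'}\psi=\int\frac{\Pi w\,\Psi_y\,\Xi[\psi]}{|\sin z|}
+\int\frac{(\Pi w)_y\,\Phi\,\Xi[\psi]}{r|\sin z|}
+O\Big(\|\Pi\|_\infty\int\frac{|\Phi|\,[\psi]}r\Big).
\end{equation}
We use \eqref{holder} and the integrability of $1/r$. The three terms are
bounded, respectively, by constant multiples of
\begin{equation}\label{three}
\|\Pi\|_\infty I^{1/2}\|\psi\|_-,\qquad
\Big(\int\frac{(\Pi w)_y^2}r\Big)^{1/2}\|f'\|\,\|\psi\|_-,\qquad
\|\Pi\|_\infty\|f'\|\,\|\psi\| .
\end{equation}
With \eqref{equiv}, this proves \eqref{upper}.

\emph{Step 3: the lower bound.} Take $\psi=f'$. By \eqref{ident},
$\Xi[f']=r\Psi_y+r_y\Psi+O(|\sin z|)[f']$. The first term of \eqref{ibp} is
therefore
\[
\int\frac{\Pi w\,r\Psi_y^2}{|\sin z|}
+\frac12\int\frac{\Pi w\,r_y\,(\Psi^2)_y}{|\sin z|}+O(I^{1/2}\|f'\|).
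\]
The first integral is at least $cI$. In the second, integrate by parts on
$(0,\pi)$ and on $(\pi,2\pi)$. There are no boundary terms, and
$(\Pi wr_y)_y$ is bounded on these intervals. The result is bounded by a
multiple of
\[
\int\frac{\Psi^2}{|\sin z|}
\le\Big(\int\frac{\Psi^2}{r|\sin z|}\Big)^{1/2}D_+(f)^{1/2}\ls I^{1/2}\|f'\| .
\]
By \eqref{three}, the other two terms of \eqref{ibp} are
$O(\|f'\|\,\|f'\|_-)$. Now \eqref{equiv} and Young's inequality give
\eqref{garding}.
\end{proof}

\begin{proposition}\label{p:tri}
The symmetric trilinear form of $Q$ satisfies $\mom{Q(f,g,h)}=0$ and
\begin{align}
\|Q(f,g,h)\|_{+*}&\ls\|f\|_{H^1}\|g\|_{H^1}\|h\|_+,\label{tri0}\\
\|Q(f,g,h)\|_\dagger&\ls\|f\|_{H^1}\|g\|_{H^1}\|h\|_V+\text{\rm permutations}.
\label{tri1}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{mult}, multiplication by a smooth function is bounded on all our
spaces, so the factor $j$ plays no role. By \eqref{QM}, $jQ(f,g,h)$ is a finite
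linear combination of terms $\cM_\Pi F$. In each of them $F$ is the product of
some of $f,g,h$, and $\Pi$ is a symmetrized product of the others, evaluated at
the points $u_i$. The conservation laws follow from $\Phi[1]=\Phi[\omega]=0$.

If $h$ is a factor of $F$, then $\|\cM_\Pi F\|_{+*}\ls\|\Pi\|_\infty\|F\|_+$,
and we apply \eqref{mult}. If $h$ occurs in $\Pi$, then \eqref{holder} and
\eqref{logest} give
\[
\int\frac{|h_i\,\Phi[F]\,\Phi[\psi]|}{r|\sin z|}
\ls\|F'\|\Big(\int\frac{h_i^2}r\Big)^{1/2}\|\psi\|_+
\ls\|F'\|\,\|h\|_+\|\psi\|_+ .
\]
This proves \eqref{tri0}. For \eqref{tri1} we use \eqref{upper}. By
\eqref{mult},
\[
\|fg\|_V\ls\|f\|_{H^1}\|g\|_V+\|g\|_{H^1}\|f\|_V,
\]
which controls $\|F\|_V$. Each term of $\Pi_y$ contains exactly one derivative,
say $f'(u_i)$, and $\int f'(u_i)^2/r\ls\|f\|_V^2$ by \eqref{logest}.
\end{proof}

\begin{proposition}\label{p:inv}
The operator $\cL:V\to V^\dagger$ is bounded and depends smoothly on
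$\ba\in\cU$. Its kernel is $\cN$ and its range is $\{S:\mom S=0\}$. Its inverse
on any fixed complement of $\cN$ depends smoothly on $\ba$.
\end{proposition}

\begin{proof}
Boundedness and smoothness follow from \eqref{upper}, since $\cM_\Pi$ is linear
in $\Pi$. The pairing $\ip Sh+\ip{S'}{h'}$ identifies $V^\dagger$ with the dual
of $V$. For large $C$, the operator $\cM+C$ is coercive for this pairing, by
\eqref{garding}. By the Lax--Milgram theorem it is an isomorphism from $V$ to
$V^\dagger$. The embedding $V\subset V^\dagger$ is compact, so $\cM$ and
$\cL=j^{-1}\cM$ are Fredholm of index zero. The kernel is $\cN$ by Lemma
\ref{l:gap}. The range thus has codimension two, and it is contained in
$\{\mom S=0\}$. The last assertion is the smoothness of operator inversion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The gap follows from Lemma \ref{l:gap}, because $\ip{\cM f}f\asymp D_+(f)$. The
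functions $v\omega^i\mu^2$ are odd in $k$, so they lie in the range of $\cL$.
Since $\cL$ commutes with $k\mapsto-k$ and $\cN$ consists of even functions,
there is a unique odd solution $\varphi^{(i)}$. It belongs to $V$ and is smooth
in $\ba$. We have $\Lambda_{il}=\int\varphi^{(l)}\cL\varphi^{(i)}dk$, so
$\Lambda$ is symmetric and nonnegative. If $(c_0,c_1)$ is a null vector, then
$c_0\varphi^{(0)}+c_1\varphi^{(1)}\in\cN$. Applying $\cL$ gives
$v(c_0+c_1\omega)\mu^2=0$, whence $c_0=c_1=0$.
\end{proof}

\subsection{The linear problem}

Let $\mu=\mu(t,x)$ be as in Theorem \ref{th2}, and put
\[
A=\mu j^{-1/2},\qquad\varrho=\mu^{-1}j^{-1/2},\qquad
LF=-A^{-1}DQ(\mu)[AF]=\varrho\,\cM(\varrho F).
\]
The operator $L$ is symmetric in $L^2(du)$. Let $\bP$ be the orthogonal
projection onto its kernel $\varrho^{-1}\cN$, and let $F^\perp=F-\bP F$. Since
$A\varrho=1/j$, the condition $\bP F=0$ means $\mom{AF}=0$. Uniformly in
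$(t,x)$,
\begin{equation}\label{coer}
\ip{LF}F\ge c\|F^\perp\|_+^2,\qquad
\ip{(LF)'}{F'}\ge c\|F'\|_-^2-C\|F\|^2 .
\end{equation}
The first inequality follows from Lemma \ref{l:gap} and \eqref{mult}. For the
second, put $f=\varrho F$. Then
\[
\ip{(LF)'}{F'}=\ip{(\cM f)'}{f'}-\ip{(\cM f)'}{\varrho'F}+\ip{\cM f}{\varrho'F'} .
\]
The last two terms are $O(\|F\|_V\|F\|_{H^1})$, because $\cM:V\to V^\dagger$ is
bounded. We apply \eqref{garding} to the first. It remains to note that
$V\subset H^1$ is compact by Lemma \ref{l:log}, so that
$\|F\|_{H^1}\le\epsilon\|F\|_V+C_\epsilon\|F\|$ for every $\epsilon>0$.

We first deal with the initial layers. Decay is meant in the sense of Section
\ref{sec:exp}.

\begin{lemma}\label{l:layer}
Freeze $\mu$ and $\cL$ at $t=0$. Let $S$ be a decaying source, and let
$B(0)\in C^\infty(\T_x;H^1)$ satisfy $\mom{B(0)}+\int_0^\infty\mom S\,d\tau=0$.
Then $\pt_\tau B+\cL(\mu^{-2}B)=S$ has a decaying solution with this datum.
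\end{lemma}

\begin{proof}
Here $x$ is a parameter. Subtract from $B$ the element of $\mu^2\cN$ whose
moments are $-\int_\tau^\infty\mom S$. This element decays, so we may assume
$\mom S=0$ and $\mom{B(0)}=0$. Then $F=B/A$ must solve $\pt_\tau F+LF=S/A$.

By \eqref{coer}, $L$ satisfies G{\aa}rding's inequality in the triple
$V\subset H^1\subset V^\dagger$. Lions' theorem \cite[Chapter 3]{LM} gives a
unique solution in $C_\tau H^1\cap L^2_{\tau,\rm loc}V$, which obeys the energy
identities. It has $\bP F=0$. For $C_0$ large, \eqref{coer} shows that
$E=C_0\|F\|^2+\|F'\|^2$ satisfies
\[
\frac{dE}{d\tau}+cE+c\|F\|_V^2\le C\|S\|_\dagger^2 .
\]
This gives exponential decay. An $x$-derivative of $B$ solves a problem of the
same kind, with the extra source $-(\pt_x(\cL\mu^{-2}))B$. This source decays and
has zero moments. We conclude by induction on the number of derivatives, using
difference quotients.
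\end{proof}

Now take $W^{\rm a}=\mu+\e Z$ from Proposition \ref{p:exp}, with $N=12$, and
write $W^\e=W^{\rm a}+AF$. Equation \eqref{main} becomes
\begin{equation}\label{rem}
\pt_tF+\e^{-1}v\pt_xF+\e^{-2}LF+\cK F=\e^{-2}\Gamma(F)-R/A,\qquad F(0)=0,
\end{equation}
where
\begin{gather*}
\cK F=F\,(\pt_t+\e^{-1}v\pt_x)\log\mu-\e^{-1}L^1F,\qquad
L^1F=3A^{-1}Q(Z,2\mu+\e Z,AF),\\
\Gamma(F)=A^{-1}\big[3Q(W^{\rm a},AF,AF)+Q(AF,AF,AF)\big].
\end{gather*}
We work in the spaces
\begin{equation}\label{spaces}
\begin{gathered}
\cH=H^2_xL^2\cap H^1_xH^1,\qquad\cV=H^2_xV_+\cap H^1_xV,\qquad
\cY=H^2_xV_+^*\cap H^1_xV^\dagger,\\
\cX=L^\infty(0,t_*;\cH)\cap L^2(0,t_*;\cV).
\end{gathered}
\end{equation}

\begin{proposition}\label{p:lin}
For small $\e$ and $S\in L^2_t\cY$, the problem
\[
\pt_tF+\e^{-1}v\pt_xF+\e^{-2}LF+\cK F=S,\qquad F(0)=0,
\]
has a unique solution in $\cX$, and $\|F\|_\cX\le C\e^{-4}\|S\|_{L^2_t\cY}$.
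\end{proposition}

\begin{proof}
We prove the estimate for the Fourier--Galerkin approximations in $(x,u)$. The
Galerkin projection is orthogonal and commutes with $\pt_x$ and $\pt_u$, so it
drops out of all the pairings below. In this proof norms and pairings include the
integration in $x$. Set
\begin{gather*}
F^{[l]}=(\e^2\pt_x)^lF\quad(0\le l\le2),\qquad
G^{[l]}=\e^2\pt_uF^{[l]}\quad(0\le l\le1),\\
E=\sum_l\|F^{[l]}\|^2+\sum_l\|G^{[l]}\|^2 .
\end{gather*}
By Propositions \ref{p:exp}(i) and \ref{p:tri}, the operators $L$ and $\e\cK$,
and their first two $x$-derivatives, are uniformly bounded from $V_+$ to $V_+^*$.
At each $(t,x)$, the same operators and their first $x$-derivatives map a
function $f$ into $V^\dagger$ with norm
\begin{equation}\label{tame}
\ls\|f\|_V+\zeta(t)\|f\|_{H^1},\qquad\zeta(t)=\|Z(t)\|_{C^1_xV}.
\end{equation}
The function $\zeta$ is bounded in $L^2(0,t_*)$ uniformly in $\e$.

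\emph{Step 1: the singular term.} The functions $\bP f$ and $\pt_x\log\mu$ are
even in $k$, $v$ is odd, and $k\mapsto-k$ preserves $du$. Hence, as in
\cite{EGLM},
\begin{equation}\label{parity}
\int_\T(\bP f)^2\,v\,\pt_x\log\mu\,du=0 .
\end{equation}
Also $\ip{L^1f}{\bP f}=0$, by the conservation laws. Therefore
\[
|\ip{\cK f}f|\ls\|f\|^2+\e^{-1}\|f^\perp\|_+\|f\|_+ .
\]
Since $\|f\|_+\ls\|f\|+\|f^\perp\|_+$, \eqref{coer} and Young's inequality give,
for small $\e$,
\begin{equation}\label{diss}
\ip{(\e^{-2}L+\cK)f}f\ge c\e^{-2}\|f^\perp\|_+^2-C\|f\|^2 .
\end{equation}

\emph{Step 2: derivatives in $x$.} Apply $(\e^2\pt_x)^l$ to the equation and pair
with $F^{[l]}$. The transport term integrates to zero. Each commutator with
$\e^{-2}L+\cK$ carries at least one factor $\e^2$. It is thus a sum of uniformly
bounded operators from $V_+$ to $V_+^*$, applied to the $F^{[l']}$ with $l'<l$.
By \eqref{diss},
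\[
\frac d{dt}\sum_l\|F^{[l]}\|^2+c\e^{-2}\sum_l\|(F^{[l]})^\perp\|_+^2
\le C\sum_l\|F^{[l]}\|_+^2+C\|S\|_\cY^2 .
\]
For small $\e$ this implies
\begin{equation}\label{ex}
\frac d{dt}\sum_l\|F^{[l]}\|^2+\sum_l\|F^{[l]}\|_+^2\le CE+C\|S\|_\cY^2 .
\end{equation}

\emph{Step 3: the derivative in $u$.} For $l\le1$, apply
$\e^2\pt_u(\e^2\pt_x)^l$ and pair with $G^{[l]}$. Let
$\mathcal G^2=\sum_l\|G^{[l]}\|_-^2$. By \eqref{coer}, the principal terms
contribute at least $c\e^{-2}\mathcal G^2-CE$. The transport term leaves
$\e^{-1}\ip{v'F^{[l+1]}}{G^{[l]}}$, which is $O(\e^{-1}E^{1/2}\mathcal G)$. By
\eqref{tame}, the terms with $\cK$ and the commutators with $\pt_x$ are
\[
O\Big(\e^{-1}\mathcal G\big(\mathcal G+(1+\zeta)E^{1/2}\big)\Big).
\]
The source contributes $O(\|S\|_\cY\,\mathcal G)$. For small $\e$ we obtain
\begin{equation}\label{eu}
\frac d{dt}\sum_l\|G^{[l]}\|^2+\mathcal G^2\le C(1+\zeta^2)E+C\|S\|_\cY^2 .
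\end{equation}

Add \eqref{ex} and \eqref{eu} and apply Gronwall's lemma. The weights are at
least $\e^4$, so the stated bound follows. A weak limit of the approximations
solves the problem and satisfies the same bound. Any solution in $\cX$ has
$\pt_tF\in L^2_tL^2_xV_+^*$. It therefore belongs to $C_tL^2_{x,u}$ and obeys the
$L^2$ energy identity \cite{LM}. Uniqueness follows from \eqref{diss}.
\end{proof}

\subsection{The non linear problem}

Proposition \ref{p:tri}, the Leibniz rule and the embedding
$H^1(\T_x)\subset L^\infty$ give
\begin{equation}\label{trix}
\|Q(f,g,h)\|_\cY\ls\|f\|_\cH\|g\|_\cH\|h\|_\cV+\text{permutations}.
\end{equation}
Indeed, for the $H^1_xV^\dagger$ norm we use \eqref{tri1}, with the
differentiated factor in $L^2_x$ and the others in $L^\infty_x$. For the second
$x$-derivative we use \eqref{tri0}, in the two forms
\begin{align*}
\|Q(\pt_x^2f,g,h)\|_{L^2_xV_+^*}
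&\ls\|\pt_x^2f\|_{L^2_xV_+}\|g\|_{L^\infty_xH^1}\|h\|_{L^\infty_xH^1},\\
\|Q(\pt_xf,\pt_xg,h)\|_{L^2_xV_+^*}
&\ls\|\pt_xf\|_{L^\infty_xV_+}\|\pt_xg\|_{L^2_xH^1}\|h\|_{L^\infty_xH^1}.
\end{align*}
Since $W^{\rm a}$ is bounded in $\cX$, \eqref{trix} shows that on the unit ball
of $\cX$
\begin{equation}\label{lip}
\|\Gamma(F)-\Gamma(\tilde F)\|_{L^2_t\cY}
\ls\big(\|F\|_\cX+\|\tilde F\|_\cX\big)\|F-\tilde F\|_\cX .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $\mathcal TF$ be the solution given by Proposition \ref{p:lin} for the source
$\e^{-2}\Gamma(F)-R/A$. We have $\|R/A\|_{L^2_t\cY}\ls\e^{11}$. By \eqref{lip},
on the unit ball of $\cX$,
\begin{gather*}
\|\mathcal TF\|_\cX\le C_1\big(\e^{-6}\|F\|_\cX^2+\e^7\big),\\
\|\mathcal TF-\mathcal T\tilde F\|_\cX
\le C_1\e^{-6}\big(\|F\|_\cX+\|\tilde F\|_\cX\big)\|F-\tilde F\|_\cX .
\end{gather*}
For small $\e$, $\mathcal T$ is a contraction of the ball of radius $2C_1\e^7$.
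Its fixed point solves \eqref{rem}, so $W^\e=W^{\rm a}+AF\in\cX$ solves
\eqref{main} with the prescribed datum.

The function $W^\e$ is continuous in time with values in $L^2_{x,u}$, and bounded
in $H^1_xH^1$, which embeds compactly in $C(\T^2)$. Hence $W^\e$ is continuous,
and
\[
\sup_{t,x}\|W^\e-\mu-\e Z\|_{H^1}\ls\e^7 .
\]
Parts (i) and (iii) of Proposition \ref{p:exp}, with $\mom{v\mu}=0$, now give
\eqref{conv} and \eqref{fourier}. Strict positivity follows from \eqref{conv},
since $\mu$ has a positive lower bound.

Finally, let $W$ and $\tilde W$ be two solutions in $\cX$ with the same datum,
both within $\eta$ of $\mu$ in $L^\infty_{t,x}H^1$. Put $F=(W-\tilde W)/A$. By
\eqref{tri0}, at each $(t,x)$,
\[
\big\|A^{-1}\big(Q(W)-Q(\tilde W)\big)+LF\big\|_{+*}\le C\eta\|F\|_+ .
\]
By \eqref{coer}, $\ip{LF}F\ge c\|F\|_+^2-C\|F\|^2$. If $\eta$ is small,
independently of $\e$, the energy identity yields
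$\frac d{dt}\|F\|_{L^2_{x,u}}^2\le C\e^{-2}\|F\|_{L^2_{x,u}}^2$. Hence $F=0$.
\end{proof}

\end{document}
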